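# On regular foliations of manifolds with semiample anticanonical class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the regular foliations, of any rank, on projective manifolds with semiample anticanonical class and non-zero topological Euler characteristic. On the universal cover, each of them is the sum of some Calabi–Yau factors and a smooth fibration with rationally connected fibers. This proves Touzet's conjecture for such manifolds. We also show that the normal bundle of a regular foliation has nef determinant whenever the anticanonical class of the manifold is nef.

**Contents.** 1. Introduction. 2. Preliminary. 3. Positivity of normal bundles. 4. Vanishing of the Euler class. 5. Proof of the classification theorem.

## 1. Introduction

Let $X$ be a complex projective manifold with nef anticanonical class. The quotients of its tangent bundle are constrained by the following theorem of Ou (see [Ou17, Theorems 1.4 and 1.7]).

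**Theorem 1.1.** *Let $X$ be a projective manifold of dimension $n$ with $-K_X$ nef, and let $Q$ be a non-zero torsion-free quotient of $T_X$. Then $\alpha\cdot c_1(Q)\geqslant 0$ for every movable curve class $\alpha$. If $X$ is rationally connected, then $c_1(Q)\cdot H^{n-1}>0$ for every ample divisor $H$.*

Much more should be true when the kernel of $T_X\to Q$ is a *regular foliation*, that is, a subbundle closed under Lie brackets. Touzet conjectured that a regular foliation on a rationally connected manifold is algebraically integrable, with rationally connected leaves (see [Dru17]). For surfaces this follows from Brunella's classification [Bru97]. In arbitrary dimension and rank, Druel proved the following result in [Dru17].

**Theorem 1.2.** *Let $X$ be a projective manifold with $-K_X$ nef and big. Then every regular foliation on $X$ is induced by a smooth morphism.*

Druel asked what happens if $-K_X$ is not big (see [Dru17, Question 4.2]). Figueredo [Fig21] treated foliations of codimension one on rationally connected threefolds with $-K_X$ nef. A structure theorem is also known when the anticanonical class of the foliation itself is nef (see [Ou21]).

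Our main theorem puts no condition on the dimension, on the rank, or on the canonical class of the foliation. We write $\chi$ for the topological Euler characteristic. By an *irreducible Calabi–Yau manifold* we mean a simply connected projective manifold of dimension $d\geqslant 2$ with a Kähler metric of holonomy $\mathrm{SU}(d)$ or $\mathrm{Sp}(d/2)$. If $-K_X$ is nef and $\chi(X)\neq0$, then by the theorem of Cao and Höring the universal cover of $X$ is a product
$$\widetilde X=R\times Y_1\times\cdots\times Y_m,$$
where $R$ is rationally connected and the $Y_i$ are irreducible Calabi–Yau manifolds.

**Theorem 1.3.** *Let $X$ be a projective manifold with $-K_X$ semiample and $\chi(X)\neq0$. Let $\mathcal F$ be a regular foliation on $X$. Then there are a subset $I\subseteq\{1,\dots,m\}$ and a smooth morphism $R\to S$ onto a projective manifold, with rationally connected fibers, such that the pullback of $\mathcal F$ to $\widetilde X$ is*
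$$T_{R/S}\oplus\bigoplus_{i\in I}T_{Y_i}.$$

The two extreme cases read as follows.

**Corollary 1.4.** *Let $X$ be a rationally connected projective manifold with $-K_X$ semiample and $\chi(X)\ne0$. Then every regular foliation on $X$ is induced by a smooth morphism with rationally connected fibers.*

**Corollary 1.5.** *On an irreducible Calabi–Yau manifold $X$ with $\chi(X)\neq0$, the only regular foliations are $0$ and $T_X$.*

The condition on $\chi(X)$ holds, for instance, if $X$ has no rational cohomology in odd degrees. It cannot be removed from Theorem 1.3, as irrational linear foliations on abelian varieties show.

Pseudoeffectivity of $-K_X$ is not sufficient either. Let $C$ be a curve of genus $g\geqslant2$, and let $X\to C$ be the flat $\mathbb P^1$-bundle given by the uniformization of $C$. The developing map defines a section $\sigma$ with $\sigma^2=2-2g$, so $-K_X\equiv2\sigma$. We have $\chi(X)=4-4g\ne0$. The flat connection is a regular foliation without compact leaves.

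Corollary 1.4 falls short of Touzet's conjecture for manifolds with nef anticanonical class. We do not settle the case $\chi(X)=0$, nor the case where $-K_X$ is nef but not semiample. The two theorems behind Theorem 1.3, however, assume only nefness of $-K_X$. Let $N=T_X/\mathcal F$ be the normal bundle. The first theorem sharpens Theorem 1.1 for this quotient.

**Theorem 1.6.** *Let $\mathcal F$ be a regular foliation on a projective manifold $X$ with $-K_X$ nef. Then $\det N$ is nef.*

**Theorem 1.7.** *Let $\mathcal F$ be a regular foliation on a projective manifold $X$ with $-K_X$ nef. Assume that $\det N$ is numerically equivalent to a semiample $\mathbb Q$-divisor. Then at least one of the following holds:*

1. *all leaves of $\mathcal F$ are compact, with finite fundamental groups;*
2. *$\chi(W)=0$ for every closed complex submanifold $W\subseteq X$ which is a union of leaves, and in particular $\chi(X)=0$.*

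If $-K_X$ is semiample, the hypothesis on $\det N$ in Theorem 1.7 follows from Theorem 1.6 and generalised abundance. The latter was conjectured by Lazić and Peternell, and we quote it from the recent preprint [Ope26]. This is our only use of [Ope26]. Theorems 1.6 and 1.7 do not depend on it.

Here is the idea of the proof of Theorem 1.7. Following Druel, we combine Bott's vanishing theorem with the fibration $\varphi\colon X\to Z$ defined by $\det N$. In the weak Fano case the fibers of $\varphi$ are the leaves. In general they may have abelian and Calabi–Yau factors, and $\mathcal F$ need not even be tangent to them. We therefore consider the image $e(\mathcal F)$ of the top Chern class of $\mathcal F$ in $H^r(X,K_{\mathcal F})$, where $r$ is the rank. By Bott's theorem, it is non-zero if $\chi(X)\ne0$. By Kollár's theorems on higher direct images, it is determined by its restriction over any non-empty open subset of $Z$. Hence the singular fibers of $\varphi$ can be ignored. Along a smooth fiber, Theorem 1.1 lets us describe $\mathcal F$ explicitly.

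Section 2 collects the results we quote. Theorem 1.6 is proved in Section 3, Theorem 1.7 in Section 4, and Theorem 1.3 in Section 5.

## 2. Preliminary

All varieties are defined over $\mathbb C$. For a regular foliation $\mathcal F$ on a projective manifold $X$ of dimension $n$, we denote by $r$ its rank, by $q=n-r$ its codimension, and by $N$ its normal bundle. Its canonical bundle is
$$K_{\mathcal F}=\det\mathcal F^*\cong K_X\otimes\det N.$$
All our statements are trivial for $r=0$, so we assume $r>0$.

### 2.1. The Euler class of a regular foliation

We take Chern classes in the Hodge cohomology groups $H^j(X,\Omega^j_X)$. The next lemma is due to Bott (see [BB70]).

**Lemma 2.1.** *The class $c_j(N)$ lies in the image of $H^j(X,\bigwedge^jN^*)$. Moreover, $\det N$ has degree zero on every compact curve tangent to $\mathcal F$.*

*Proof.* In a foliated atlas, the transition matrices of $N$ are locally constant along the leaves. Thus the Atiyah cocycle of $N$ takes values in $N^*\otimes\mathcal End(N)$, which gives the first assertion. On the normalization of a tangent curve, these matrices are locally constant, which gives the second. $\square$

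We define the *Euler class* $e(\mathcal F)\in H^r(X,K_{\mathcal F})$ as the image of $c_r(\mathcal F)$ under the map induced by $\Omega^r_X\to K_{\mathcal F}$. The image of the $r$-th power of a Kähler class in the same group is studied in [DPPT24, Section 3].

**Lemma 2.2.** *If $e(\mathcal F)=0$, then $\chi(W)=0$ for every closed complex submanifold $W\subseteq X$ which is a union of leaves.*

*Proof.* The bundle $\mathcal F|_W$ is a regular foliation on $W$, and its Euler class is the restriction of $e(\mathcal F)$. So we may assume that $W=X$. By Lemma 2.1, $c_q(N)$ is the image of a class $b\in H^q(X,\det N^*)$. The wedge product factors as
$$\Omega^r_X\otimes\det N^*\to K_{\mathcal F}\otimes\det N^*\cong\Omega^n_X.$$
Therefore $c_n(T_X)=c_r(\mathcal F)\cdot c_q(N)=e(\mathcal F)\cup b=0$. $\square$

### 2.2. Manifolds with nef anticanonical class

The following statement combines the structure theorems of [Cao19] and [CH19] with the Beauville–Bogomolov decomposition [Bea83].

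**Theorem 2.3.** *Let $M$ be a projective manifold with $-K_M$ nef. Then some finite étale cover $M'$ of $M$ admits a smooth morphism with rationally connected fibers*
$$\rho\colon M'\to Y=A\times Y_1\times\cdots\times Y_m,$$
*where $A$ is an abelian variety and the $Y_i$ are irreducible Calabi–Yau manifolds. If $M$ is simply connected, then it is the product of a rationally connected manifold and of irreducible Calabi–Yau manifolds.*

Rationally connected manifolds are simply connected, and have no non-zero holomorphic forms of positive degree. If $\chi(M)\neq0$, then $A$ is a point, so $M'$ is simply connected and $\pi_1(M)$ is finite.

We endow $Y$ with a product polarization and the corresponding Ricci-flat Kähler metric. The holonomy group is the product of those of the $Y_i$. Hence every parallel subbundle of $T_Y$ has the form
$$\mathcal K=\mathcal K_A\oplus\bigoplus_{i\in I}T_{Y_i},\tag{2.1}$$
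where $\mathcal K_A\subseteq T_A$ is translation invariant. Holomorphic forms on $Y$ are parallel by Bochner's principle. A saturated subsheaf of $T_Y$ of degree zero is a parallel subbundle (see [Kob87, Chapter V, §8]).

### 2.3. Abundance and higher direct images

The first theorem below is generalised abundance [Ope26]. The second is due to Kollár (see [Kol95, Corollary 10.15]).

**Theorem 2.4.** *Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective. Let $L$ be a nef $\mathbb Q$-Cartier divisor such that $K_X+\Delta+L$ is nef. Then $K_X+\Delta+L$ is numerically equivalent to a semiample $\mathbb Q$-divisor.*

**Theorem 2.5.** *Let $\varphi\colon X\to Z$ be a surjective morphism from a projective manifold to a projective variety. Let $L$ be a line bundle numerically equivalent to the pullback of an ample $\mathbb Q$-divisor on $Z$. Then, for every $i$, the sheaf $R^i\varphi_*(K_X\otimes L)$ is torsion-free and has no cohomology in positive degrees.*

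### 2.4. Foliations with compact leaves

We will use the stability theorems of Reeb and Pereira in the following form (see [Per01] and [HV10, Section 2]).

**Theorem 2.6.** *Let $\mathcal F$ be a regular foliation on a projective manifold $X$, having a compact leaf with finite holonomy. Then all leaves are compact with finite holonomy, and they are the set-theoretic fibers of a morphism $\psi\colon X\to B$ onto a normal projective variety.*

*Moreover, let $F$ be a leaf with holonomy group $G$ and holonomy cover $\widehat F$. Then a neighborhood of $F$ is diffeomorphic to $(\widehat F\times D)/G$, where $D$ is a transversal on which $G$ acts faithfully and holomorphically. The leaves in it are the images of the sets $\widehat F\times\{d\}$.*

In particular, every leaf has a finite unramified cover diffeomorphic to the general leaf. So if one leaf has finite fundamental group, or has Euler characteristic zero, then the same is true of all leaves.

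## 3. Positivity of normal bundles

We first check Theorem 1.6 on rational curves. The method is Miyaoka's deformation of a morphism along a foliation [Miy87], which Druel applied to regular foliations in [Dru17]. We give the argument in full.

**Lemma 3.1.** *Let $\mathcal F$ be a regular foliation on a projective manifold $X$ with $-K_X$ nef. Then $\deg f^*N\geqslant0$ for every morphism $f\colon\mathbb P^1\to X$.*

*Proof.* Fix an ample divisor $H$. If the lemma fails, choose $f$ with $\deg f^*N<0$ and with $\deg f^*H$ minimal. Then
$$\deg f^*\mathcal F=\deg f^*T_X-\deg f^*N\geqslant1.$$

Let $x=f(0)$, and let $y$ be a holomorphic submersion to $\mathbb C^q$ which defines $\mathcal F$ near $x$. Consider the set
$$\mathcal M=\{g\in\mathrm{Hom}(\mathbb P^1,X)\mid g(0)=x,\ \text{and } y\circ g=y\circ f\text{ as germs at }0\}.$$
For each $k$, the equality of the $k$-jets of $y\circ g$ and $y\circ f$ is an algebraic condition on the $k$-jet of $g$. Thus $\mathcal M$ is Zariski closed.

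We claim that $\dim_{[f]}\mathcal M\geqslant1$. Near a point $(t_0,f(t_0))$ of the graph $\Gamma$ of $f$, choose a submersion $y'$ defining $\mathcal F$, and consider the submanifold
$$\{(t,x')\mid y'(x')=y'(f(t))\}\subseteq\mathbb P^1\times X.$$
Its germ does not depend on $y'$. These germs glue to a germ of complex manifold $\Lambda$ along $\Gamma$, in which $\Gamma$ has normal bundle $f^*\mathcal F$. In the blowup of $\Lambda$ at $(0,x)$, the strict transform of $\Gamma$ has normal bundle $f^*\mathcal F(-1)$. Its deformation space has dimension at least
$$h^0(f^*\mathcal F(-1))-h^1(f^*\mathcal F(-1))=\deg f^*\mathcal F\geqslant1.$$
Small deformations map to graphs which lie in $\Lambda$ and pass through $(0,x)$. They define points of $\mathcal M$, and the claim follows.

Choose a non-constant morphism $C^\circ\to\mathcal M$ from a smooth connected curve, with $[f]$ in its image. Let $C$ be the smooth compactification of $C^\circ$. Resolving the evaluation map, we get a smooth surface $\Sigma$ with morphisms
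$$\mu\colon\Sigma\to\mathbb P^1\times C,\qquad \mathrm{ev}\colon\Sigma\to X.$$
Let $p\colon\Sigma\to\mathbb P^1$ be the projection.

Near $\{0\}\times C^\circ$ we have $y\circ\mathrm{ev}=y\circ f\circ p$. By analytic continuation, $\mathrm{ev}^*\eta\wedge dp=0$ for every local section $\eta$ of $N^*$. At a general point of a component of a fiber of $p$, we can write $p=u^k$ in local coordinates, and then $\mathrm{ev}^*\eta\wedge du=0$. So this component is either contracted by $\mathrm{ev}$ or mapped to a curve tangent to $\mathcal F$. In particular, by Lemma 2.1, $\mathrm{ev}^*N$ has degree zero on every $\mu$-exceptional curve.

Some $\mu$-exceptional curve is not contracted by $\mathrm{ev}$. Otherwise $\mathrm{ev}$ would descend to a morphism on $\mathbb P^1\times C$ contracting $\{0\}\times C$. It would then contract all the numerically equivalent curves $\{t\}\times C$, and $C^\circ\to\mathcal M$ would be constant.

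Let $c\in C$ be the image of such an exceptional curve, and let $g$ be the restriction of $\mathrm{ev}$ to the strict transform of $\mathbb P^1\times\{c\}$. Comparing degrees on the fibers of $\Sigma\to C$, we find
$$\deg g^*N=\deg f^*N<0,\qquad \deg g^*H<\deg f^*H.$$
This contradicts the choice of $f$. $\square$

The cone of curves of $X$ need not be generated by rational curves. Theorem 1.1 makes up for this.

*Proof of Theorem 1.6.* Let $L=\det N$ and let $H$ be an ample divisor. By Theorem 1.1 and [BDPP13], $L$ is pseudoeffective. Assume that $L$ is not nef. For a small rational number $\delta>0$, the class $L+\delta H$ is big and not nef. Choose an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}L+\delta H$, and a rational number $\epsilon>0$ such that $(X,\epsilon D)$ is klt. Then choose a rational number $\delta'>0$ so small that $\epsilon D+\delta'H$ is not nef.

Since $-K_X+\delta'H$ is ample, it is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\epsilon D+\Delta)$ is klt. We have
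$$K_X+\epsilon D+\Delta\sim_{\mathbb Q}\epsilon L+(\epsilon\delta+\delta')H,$$
and this class is not nef. By the cone theorem (see [KM98, Theorem 3.7]), it is negative on some rational curve. So $L$ is negative on that curve, contrary to Lemma 3.1. $\square$

**Corollary 3.2.** *If $-K_X$ is semiample, then $\det N$ is numerically equivalent to a semiample $\mathbb Q$-divisor.*

*Proof.* By Bertini's theorem, there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_{\mathbb Q}0$. We apply Theorem 2.4 with $L=\det N$, which is nef by Theorem 1.6. $\square$

## 4. Vanishing of the Euler class

### 4.1. The foliation along a smooth fiber

In the next lemma, degrees are computed with respect to a fixed ample divisor.

**Lemma 4.1.** *Let $M$ be a projective manifold of positive dimension.*

1. *A globally generated torsion-free sheaf $Q$ on $M$ with $\deg Q\leqslant0$ is a trivial vector bundle.*
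2. *Assume that $-K_M$ is nef. Let $E$ be a vector bundle containing $T_M$ such that $E/T_M$ is trivial. Then every locally free quotient of $E$ of degree zero is semistable.*

*Proof.* For (1), let $s$ be the rank of $Q$. General sections give an injection $\mathcal O_M^{\oplus s}\to Q$. Since $\deg Q\leqslant0$, it is an isomorphism in codimension one. Hence the composite $\mathcal O_M^{\oplus s}\subseteq Q\subseteq Q^{**}$ is an isomorphism.

For (2), Theorem 1.1 shows that every torsion-free quotient of $T_M$ has non-negative degree. The same holds for $E/T_M$, hence for $E$ and for all its quotients. $\square$

**Proposition 4.2.** *Let $\mathcal F$ be a regular foliation on a projective manifold $X$ with $-K_X$ nef. Let $\varphi\colon X\to Z$ be a surjective morphism with connected fibers. Let $z$ be a smooth point of $Z$ over which $\varphi$ is smooth, and let $M=\varphi^{-1}(z)$. Assume that $c_1(N|_M)\equiv0$. Choose $M'\to M$ and $\rho\colon M'\to Y$ as in Theorem 2.3. Then the following properties hold.*

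1. *The pullback of $\mathcal F|_M\cap T_M$ to $M'$ is $(d\rho)^{-1}(\rho^*\mathcal K)$, for a subbundle $\mathcal K\subseteq T_Y$ of the form (2.1).*
2. *There is a linear subspace $J\subseteq T_zZ$ such that $d\varphi(\mathcal F_x)=J$ for every point $x\in M$.*

*Proof.* Let $E'$ and $N'$ be the pullbacks of $T_X$ and $N$ to $M'$. There are a surjection $E'\to N'$ and an exact sequence
$$0\to T_{M'}\to E'\to T_zZ\otimes\mathcal O_{M'}\to0.$$

We first descend these data to $Y$. There is nothing to do if $\rho$ is an isomorphism. Otherwise, let $P$ be any fiber of $\rho$. It is rationally connected and $-K_P$ is nef. The bundle $E'|_P/T_P$ is an extension of trivial bundles, so it is trivial because $H^1(P,\mathcal O_P)=0$. By Lemma 4.1(2), $N'|_P$ is semistable of degree zero. By Theorem 1.1, every non-zero torsion-free quotient of $T_P$ has positive degree. Thus the map $T_P\to N'|_P$ is zero. It follows that $N'|_P$ is a quotient of $E'|_P/T_P$, and it is trivial by Lemma 4.1(1).

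The bundles $E'/T_{M'/Y}$ and $N'$ are therefore trivial on all fibers of $\rho$. By Grauert's theorem they are the pullbacks of bundles $E_Y$ and $N_Y$ on $Y$. Since $\rho$ is faithfully flat and $\rho_*\mathcal O_{M'}=\mathcal O_Y$, we obtain a surjection $E_Y\to N_Y$ and an exact sequence
$$0\to T_Y\to E_Y\to T_zZ\otimes\mathcal O_Y\to0.$$
If $Y$ is a point, both assertions follow. So we assume that $\dim Y>0$.

By Lemma 4.1(2), $N_Y$ is semistable of degree zero. Let $\mathcal K$ and $\mathcal I$ be the kernel and the image of $T_Y\to N_Y$. Then $\deg\mathcal I\geqslant0$ because $\mathcal I$ is a quotient of $T_Y$, and $\deg\mathcal I\leqslant0$ because it is a subsheaf of $N_Y$. So $\mathcal K$ is a saturated subsheaf of degree zero, and it has the form (2.1). This proves (1). It also shows that $\mathcal I$ is locally free.

Let $Q=N_Y/\mathcal I$. It is a quotient of $T_zZ\otimes\mathcal O_Y$ of degree zero. Its quotient $\overline Q$ by the torsion subsheaf has degree at most zero, so $\overline Q$ is trivial by Lemma 4.1(1). Hence the kernel $\mathcal I'$ of $N_Y\to\overline Q$ is a vector bundle of degree zero.

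Now $\mathcal I\subseteq\mathcal I'$ is an inclusion of vector bundles of the same rank and degree. Its determinant vanishes nowhere, so $\mathcal I=\mathcal I'$. Thus $Q$ is trivial, and the surjection $T_zZ\otimes\mathcal O_Y\to Q$ has kernel $J\otimes\mathcal O_Y$ for some subspace $J$. On $M'$, the sheaf $\rho^*Q$ is the cokernel of the map $d\varphi$ from the pullback of $\mathcal F$ to $T_zZ\otimes\mathcal O_{M'}$. This proves (2). $\square$

### 4.2. From the general fiber to the whole manifold

*Proof of Theorem 1.7.* By Lemma 2.2, it is enough to show that (1) holds if $e(\mathcal F)\ne0$.

By hypothesis, there is a morphism $\varphi\colon X\to Z$ with connected fibers onto a normal projective variety, such that $\det N$ is numerically the pullback of an ample $\mathbb Q$-divisor. Since $K_{\mathcal F}\cong K_X\otimes\det N$, Theorem 2.5 and the Leray spectral sequence give
$$H^r(X,K_{\mathcal F})\cong H^0(Z,R^r\varphi_*K_{\mathcal F}),$$
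and the sheaf on the right is torsion-free. Hence $e(\mathcal F)$ has non-zero restriction to $\varphi^{-1}(U)$ for every non-empty open subset $U\subseteq Z$. By generic base change, it also has non-zero restriction to a general fiber $M=\varphi^{-1}(z)$. We apply Proposition 4.2 to this fiber.

Assume first that $J\neq0$. Choose a regular function $h$ near $z$ whose differential at $z$ is non-zero on $J$. Then $d(h\circ\varphi)$ defines a section of $\mathcal F^*$ with no zero on $M$. Since $\varphi$ is proper, this section has no zero on $\varphi^{-1}(U)$ for some neighborhood $U$ of $z$. By Whitney's formula, $c_r(\mathcal F)$ vanishes in $H^r(\varphi^{-1}(U),\Omega^r_X)$. So $e(\mathcal F)$ vanishes on $\varphi^{-1}(U)$, which is impossible.

Hence $J=0$, and $\mathcal F|_M$ is a regular foliation on $M$. Its Euler class is the restriction of $e(\mathcal F)$, so $c_r(\mathcal F|_M)\neq0$. Pullback by a finite étale cover is injective on cohomology. Thus the pullback $(d\rho)^{-1}(\rho^*\mathcal K)$ of $\mathcal F|_M$ to $M'$ also has non-zero top Chern class. This bundle surjects onto the trivial bundle $\rho^*\mathcal K_A$. Therefore $\mathcal K_A=0$.

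It follows that the leaves in $M'$ are the fibers of
$$M'\to A\times\prod_{i\notin I}Y_i.$$
Each of them is a smooth fibration over $\prod_{i\in I}Y_i$ with rationally connected fibers, so it is compact and simply connected. Hence the leaves of $\mathcal F$ contained in $M$ are compact, with finite fundamental groups. By Theorem 2.6 and the remark after it, the same holds for all leaves. $\square$

## 5. Proof of the classification theorem

It remains to describe the foliations with compact leaves. We start by excluding multiple leaves.

**Lemma 5.1.** *Let $X$ be a simply connected projective manifold with $\chi(X)\neq0$. Let $\mathcal F$ be a regular foliation whose leaves are compact, with finite fundamental groups. Then the leaves are simply connected, and $\mathcal F=T_{X/B}$ for a smooth morphism $\psi\colon X\to B$ onto a projective manifold.*

*Proof.* Let $\psi\colon X\to B$ be the morphism of Theorem 2.6. If one leaf had Euler characteristic zero, then all fibers of $\psi$ would. Stratifying $B$ so that $\psi$ is a topological fiber bundle over each stratum, we would get $\chi(X)=0$. Thus every leaf has non-zero Euler characteristic.

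Let $\mathcal P\to X$ be the space whose fiber over $x$ consists of the leafwise homotopy classes of leafwise paths starting at $x$. This fiber is the universal cover of the leaf through $x$.

Fix a leaf $F$, with fundamental group $\pi$ and universal cover $\widetilde F$. By Theorem 2.6, $F$ has a neighborhood of the form $(\widetilde F\times D)/\pi$. Over it, $\mathcal P\to X$ is the projection
$$(\widetilde F\times\widetilde F\times D)/\pi\to(\widetilde F\times D)/\pi,$$
where $\pi$ acts diagonally. So $\mathcal P\to X$ is a fiber bundle, and the rational cohomology of its fibers is a local system on $X$. Its monodromy along loops in $F$ is the action of $\pi$ on $H^*(\widetilde F,\mathbb Q)$ by deck transformations.

Since $X$ is simply connected, this action is trivial. Hence $H^*(F,\mathbb Q)\cong H^*(\widetilde F,\mathbb Q)$, and
$$\chi(F)=\chi(\widetilde F)=|\pi|\cdot\chi(F).$$
As $\chi(F)\ne0$, the group $\pi$ is trivial, and so is the holonomy of $F$. A small transversal to $F$ then maps bijectively onto an open subset of $B$. Since $B$ is normal, this map is an isomorphism. Thus $B$ and $\psi$ are smooth. $\square$

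**Proposition 5.2.** *Let $X=R\times Y$, where $R$ is a rationally connected projective manifold with $-K_R$ nef, and $Y=Y_1\times\cdots\times Y_m$ is a product of irreducible Calabi–Yau manifolds. Let $\psi\colon X\to B$ be a smooth morphism onto a projective manifold, with connected and simply connected fibers. Then*
$$T_{X/B}=T_{R/S}\oplus\bigoplus_{i\in I}T_{Y_i}$$
*for some subset $I$ and some smooth morphism $g\colon R\to S$ with rationally connected fibers.*

*Proof.* For a projective manifold $M$, let $d(M)$ be the largest degree of a non-zero holomorphic form on $M$. Let $p\colon X\to Y$ be the projection. Every holomorphic form on $X$ is a pullback by $p$, so $d(X)=\dim Y$.

Let $F$ be any fiber of $\psi$. It is simply connected and $-K_F$ is nef. By Theorem 2.3, $F=R_F\times Y_F$, where $R_F$ is rationally connected and $K_{Y_F}$ is trivial. In particular $d(F)=\dim Y_F$.

The base $B$ is simply connected, and the Leray spectral sequence of $\psi$ degenerates by Deligne's theorem. Hence $H^*(X,\mathbb Q)\to H^*(F,\mathbb Q)$ is a surjective morphism of Hodge structures, and every holomorphic form on $F$ extends to $X$. By the Leray–Hirsch theorem, $X$ and $B\times F$ have the same Hodge numbers. Therefore
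$$\dim Y=d(B)+\dim Y_F.\tag{5.1}$$

Let $\eta$ be the pullback to $F$ of a nowhere vanishing canonical form on $Y_F$. Its kernel is $T_{R_F}$. Since $\eta$ extends to $X$, it is the pullback of a form on $Y$. Thus, at every point of $F$,
$$\ker(dp|_{T_F})\subseteq T_{R_F},\qquad\text{and so}\qquad \operatorname{rank}(dp|_{T_F})\geqslant\dim Y_F.\tag{5.2}$$

Let $\theta$ be a non-zero holomorphic form of degree $d(B)$ on $B$, and write $\psi^*\theta=p^*\theta'$. Let $\mathcal K\subseteq T_Y$ be the kernel of the contraction with $\theta'$. Since $\theta'$ is parallel, we have $\mathcal K=\bigoplus_{i\in I}T_{Y_i}$ for some $I$. By (5.1),
$$\operatorname{rank}\mathcal K\leqslant\dim Y-d(B)=\dim Y_F.$$
Vectors tangent to $F$ annihilate $\psi^*\theta$, so $dp(T_F)\subseteq\mathcal K$. Comparing with (5.2), we see that
$$dp\colon T_{X/B}\to p^*\mathcal K$$
is surjective, and that its kernel along $F$ is $T_{R_F}$.

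For $y\in Y$, let $\psi_y\colon R\to B$ be the restriction of $\psi$ to $R\times\{y\}$. We have just shown that $\psi_y$ has constant rank, and that each connected component of a fiber of $\psi_y$ is isomorphic to some $R_F$. These components are simply connected. By Theorem 2.6, the Stein factorization of $\psi_y$ is a smooth morphism with rationally connected fibers.

If $H$ is ample on $B$, then the numerical class of $\psi_y^*H$ does not depend on $y$. So all the $\psi_y$ contract the same curves, and they have the same Stein factorization $g\colon R\to S$. Hence $T_{X/B}\cap T_R=T_{R/S}$.

The quotient $T_{X/B}/T_{R/S}$ is then the graph of a morphism from $p^*\mathcal K$ to the pullback of $T_S$. On a slice $\{x\}\times Y$, this is a morphism from $\mathcal K$ to a trivial bundle. It is zero, because $\mathcal K^*$ is a direct summand of $\Omega^1_Y$ and $H^0(Y,\Omega^1_Y)=0$. Therefore $T_{X/B}=T_{R/S}\oplus p^*\mathcal K$. $\square$

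*Proof of Theorem 1.3.* The universal cover of $X$ is a finite cover. It has semiample anticanonical class and non-zero Euler characteristic, so we may assume that $X=\widetilde X$.

By Corollary 3.2, $\det N$ is numerically equivalent to a semiample $\mathbb Q$-divisor. Since $\chi(X)\ne0$, Theorem 1.7 shows that all leaves are compact, with finite fundamental groups. By Lemma 5.1, $\mathcal F$ is induced by a smooth morphism with simply connected fibers. Proposition 5.2 then gives the theorem. $\square$

Corollaries 1.4 and 1.5 are the cases $X=R$ and $X=Y_1$.

**Remark 5.3.** The semiampleness of $-K_X$ was used only in Corollary 3.2. The conclusion of Theorem 1.3 thus holds, independently of [Ope26], whenever $-K_X$ is nef, $\chi(X)\neq0$, and $\det N$ is numerically equivalent to a semiample $\mathbb Q$-divisor.

## Reference

[BB70] P. Baum and R. Bott. On the zeroes of meromorphic vector-fields. In *Essays on Topology and Related Topics*. Springer, 1970.

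[BDPP13] S. Boucksom, J.-P. Demailly, M. Păun and T. Peternell. The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension. *J. Algebraic Geom.* 22, 2013.

[Bea83] A. Beauville. Variétés kählériennes dont la première classe de Chern est nulle. *J. Differential Geom.* 18, 1983.

[Bru97] M. Brunella. Feuilletages holomorphes sur les surfaces complexes compactes. *Ann. Sci. Éc. Norm. Supér.* 30, 1997.

[Cao19] J. Cao. Albanese maps of projective manifolds with nef anticanonical bundles. *Ann. Sci. Éc. Norm. Supér.* 52, 2019.

[CH19] J. Cao and A. Höring. A decomposition theorem for projective manifolds with nef anticanonical bundle. *J. Algebraic Geom.* 28, 2019.

[DPPT24] S. Druel, J. V. Pereira, B. Pym and F. Touzet. Numerically flat foliations and holomorphic Poisson geometry. arXiv:2411.08806.

[Dru17] S. Druel. Regular foliations on weak Fano manifolds. *Ann. Fac. Sci. Toulouse Math.* 26, 207–217, 2017.

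[Fig21] J. P. Figueredo. Codimension one regular foliations on rationally connected threefolds. arXiv:2110.09617.

[HV10] J.-M. Hwang and E. Viehweg. Characteristic foliation on a hypersurface of general type in a projective symplectic manifold. *Compos. Math.* 146, 2010.

[KM98] J. Kollár and S. Mori. *Birational Geometry of Algebraic Varieties*. Cambridge University Press, 1998.

[Kob87] S. Kobayashi. *Differential Geometry of Complex Vector Bundles*. Princeton University Press, 1987.

[Kol95] J. Kollár. *Shafarevich Maps and Automorphic Forms*. Princeton University Press, 1995.

[Miy87] Y. Miyaoka. Deformations of a morphism along a foliation and applications. *Proc. Sympos. Pure Math.* 46, Part 1, 1987.

[Ope26] OpenAI. Numerical semiampleness of nef adjoint divisors. Preprint, October 2026, github.com/openai/math.

[Ou17] W. Ou. On generic nefness of tangent sheaves. arXiv preprint, 2017.

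[Ou21] W. Ou. Foliations whose first Chern class is nef. arXiv:2105.10309.

[Per01] J. V. Pereira. Global stability for holomorphic foliations on Kaehler manifolds. *Qual. Theory Dyn. Syst.* 2, 2001.
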